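\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\begin{document}

\title{\bf\Large A Short Proof of Parabolic Extrapolation\\
via Doob's Maximal Inequality
\footnotetext{2020 {\it Mathematics Subject Classification}.
Primary 42B25; Secondary 42B35, 47A30.\endgraf
{\it Key words and phrases.} parabolic extrapolation, parabolic
Muckenhoupt weight, time lag, parabolic maximal operator.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13cm}
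{\small{\bf Abstract}\quad In this article, we give a short proof of
the parabolic extrapolation theorem of Cao, Kong, Yang, Yuan, and Zhu,
for its full range of exponents and time lags. No result on parabolic
weights is assumed. In particular, we prove the weighted bound for the
parabolic maximal operator, which carries most of the difficulty. We
obtain it from Doob's inequality, a telescoping sum, and one midpoint.
These replace the chains of rectangles, the covering argument, the
reverse H\"older inequality, and the interpolation behind the original
proof. A single iteration in $L^1$ then yields the extrapolation
theorem, with no duality argument and no division into cases.}
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

Muckenhoupt \cite{m72} identified the weights for which the
Hardy--Littlewood maximal operator is bounded, and Sawyer \cite{s86}
did the same for the one-sided maximal operator on the line. Kinnunen
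and Saari \cite{ks16} developed a one-sided theory on $\R^{n+1}$
adapted to the equation
\[
\partial_t\left(|u|^{p-2}u\right)
=\mathrm{div}\left(|\nabla u|^{p-2}\nabla u\right),
\]
where $p\in(1,\infty)$ is fixed throughout. The scaling of this
equation determines the shape of the underlying rectangles, and the
waiting time in its Harnack inequality leads to a time lag.

\begin{definition}
For $z=(x,t)\in\R^{n+1}$ and $L>0$, put
$Q:=\{y\in\R^n:\ \|y-x\|_\infty<L\}$. We call
$R=R(z,L):=Q\times(t-L^p,t+L^p)$ a \emph{parabolic rectangle}. Given a
\emph{time lag} $\gamma\in(0,1)$, its lower and upper parts are
\[
R^-(\gamma):=Q\times(t-L^p,t-\gamma L^p)\quad\text{and}\quad
R^+(\gamma):=Q\times(t+\gamma L^p,t+L^p).
\]
\end{definition}

A \emph{weight} is an almost everywhere positive, locally integrable
function on $\R^{n+1}$. We write $\av{h}{E}:=|E|^{-1}\int_Eh$.

\begin{definition}
Let $\gamma\in(0,1)$ and $1\le r\le q<\infty$. A weight $\omega$ belongs
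to $A^+_{r,q}(\gamma)$ if
\begin{equation}\label{class}
[\omega]_{A^+_{r,q}(\gamma)}:=\sup_R\,
\av{\omega^q}{R^-(\gamma)}^{1/q}\,
\av{\omega^{-r'}}{R^+(\gamma)}^{1/r'}<\infty,
\end{equation}
where $R$ runs over all parabolic rectangles. For $r=1$, the second
factor means the essential supremum of $\omega^{-1}$ on $R^+(\gamma)$.
For $s\in(1,\infty)$, a weight $w$ belongs to $A_s^+(\gamma)$ if
\[
[w]_{A_s^+(\gamma)}:=[w^{1/s}]^s_{A^+_{s,s}(\gamma)}
=\sup_R\,\av{w}{R^-(\gamma)}\,\av{w^{1-s'}}{R^+(\gamma)}^{s-1}<\infty.
\]
\end{definition}

Rubio de Francia \cite{r84} discovered that a weighted inequality at one
exponent implies its counterparts at the other exponents, and Harboure,
Mac\'ias, and Segovia \cite{hms88} found the off-diagonal form of this
principle. The purpose of this article is to give a short proof of the
following parabolic version, due to Cao, Kong, Yang, Yuan, and Zhu
\cite[Theorem 1.4]{ckyyz}.

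\begin{theorem}\label{main}
Let $\gamma\in(0,1)$, $1\le r_0\le q_0<\infty$, and
$\Phi:(0,\infty)\to(0,\infty)$. Let $\mathcal F$ be a family of pairs of
measurable functions on $\R^{n+1}$. Suppose that
\begin{equation}\label{hyp}
\|f\|_{L^{q_0}(\omega_0^{q_0})}\le
\Phi\big([\omega_0]_{A^+_{r_0,q_0}(\gamma)}\big)\,
\|g\|_{L^{r_0}(\omega_0^{r_0})}
\end{equation}
for all $\omega_0\in A^+_{r_0,q_0}(\gamma)$ and all
$(f,g)\in\mathcal F$ with $f\in L^{q_0}(\omega_0^{q_0})$. Let
$1<r\le q<\infty$ satisfy $\frac1r-\frac1q=\frac1{r_0}-\frac1{q_0}$ and
let $\omega\in A^+_{r,q}(\gamma)$. Then
\begin{equation}\label{conclusion}
\|f\|_{L^q(\omega^q)}\le C\|g\|_{L^r(\omega^r)}
\end{equation}
for all $(f,g)\in\mathcal F$ with $f\in L^q(\omega^q)$, where $C$ depends
only on $\Phi$, $n$, $p$, $\gamma$, $r$, $q$, and
$[\omega]_{A^+_{r,q}(\gamma)}$.
\end{theorem}

For the applications of Theorem \ref{main} to commutators, which we do
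not revisit, see \cite{ckyyz,ckyyz2}. Most of its difficulty lies in the
weighted boundedness of the \emph{uncentered parabolic maximal operators}
\[
M^{\gamma+}h:=\sup_R\,\av{|h|}{R^+(\gamma)}\mathbf 1_{R^-(\gamma)}
\quad\text{and}\quad
M^{\gamma-}h:=\sup_R\,\av{|h|}{R^-(\gamma)}\mathbf 1_{R^+(\gamma)}.
\]
This boundedness is known from \cite{km24,kyyz} (see \cite{ks16} for the
centered operators), and \cite{ckyyz} quotes it from
\cite[Corollary 4.4]{kyyz}. We prove it directly, with an explicit
dependence on the weight, which we do not claim to be sharp.

\begin{theorem}\label{maximal}
Let $\gamma\in(0,1)$, $s\in(1,\infty)$, $w\in A_s^+(\gamma)$, and
$\sigma:=w^{1-s'}$. Then, for any measurable $h$,
\[
\int(M^{\gamma+}h)^sw\le C[w]_{A_s^+(\gamma)}^{2s'}\int|h|^sw
\quad\text{and}\quad
\int(M^{\gamma-}h)^{s'}\sigma\le
C[w]_{A_s^+(\gamma)}^{2s'}\int|h|^{s'}\sigma,
\]
where $C$ depends only on $n$, $p$, $\gamma$, and $s$.
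\end{theorem}

\begin{remark}
\begin{enumerate}
\item[(i)] The route to the maximal inequality in
\cite{ks16,km24,kyyz} has four stages. Chains of rectangles show that the
weight class is independent of the time lag. A covering argument gives
the weak type inequality. A parabolic Calder\'on--Zygmund decomposition
gives a reverse H\"older inequality. Self-improvement of the weight and
interpolation then give the strong type. We use none of these results.

\item[(ii)] Our starting point is Lerner's proof \cite{l08} of
Muckenhoupt's theorem, which composes two weighted maximal operators.
That proof needs each average to be taken over a set containing the
point of evaluation, whereas $R^+(\gamma)$ and $R^-(\gamma)$ are
disjoint. The main new step, Lemma \ref{dyadic}, compares the two sets
with a common dyadic ancestor. Lerner's argument controls the
contribution of the ancestor. What remains is an increment of a running
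maximum, and these increments telescope.

\item[(iii)] Lemma \ref{midpoint} inserts an intermediate set by
H\"older's inequality, as each link of the chains in
\cite[Theorem 3.1]{km24} does. Our observation is that one midpoint is
enough. The shifted grids come from the well-known one-third trick; see,
for instance, \cite{hp13}. Cruz-Uribe and Myyryl\"ainen \cite{cm24} used
parabolic dyadic rectangles for a two-weight testing theorem with
$\gamma=0$. For operators with a time lag under weight conditions without
one, see \cite{b11,lo10}, and, for a recent direct treatment of the
one-sided operator on the line, see \cite{mrr25}.

\item[(iv)] To pass from the maximal inequality to Theorem \ref{main},
\cite{ckyyz} follows \cite[Theorem 3.23]{cmp11}. It uses a dual function,
two iterations, and separate arguments for $r_0=1$ and $r_0>1$. The short
classical proof of Duoandikoetxea \cite{d11} separates $r<r_0$ from
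$r>r_0$. Section \ref{sec3} is a variant of the same method of Rubio de
Francia which treats all exponents at once. The idea of iterating the sum
of two maximal operators, one for $w$ and one for $\sigma$, is taken from
the proof of the factorization theorem by Coifman, Jones, and Rubio de
Francia \cite{cjr83}.
\end{enumerate}
\end{remark}

We prove Theorem \ref{maximal} in Section \ref{sec2} and Theorem
\ref{main} in Section \ref{sec3}.

We close the introduction with some notation and two elementary facts.
Conjugate exponents are marked by a prime, and $1/r'=0$ when $r=1$.
Integrals without a domain are over $\R^{n+1}$, $w(E):=\int_Ew$, and
$\|h\|_{L^s(w)}:=(\int|h|^sw)^{1/s}$. Inequalities between functions are
understood almost everywhere. The constants implicit in $\lesssim$ and
$\sim$ depend only on $n$, $p$, $\gamma$, and $s$.

Let $\omega\in A^+_{r,q}(\gamma)$. Both factors in \eqref{class} are
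positive, hence both are finite. Thus $\omega^q$ and, if $r>1$,
$\omega^{-r'}$ are weights. Moreover,
\begin{equation}\label{one}
[\omega]_{A^+_{r,q}(\gamma)}\ge1.
\end{equation}
Indeed, H\"older's inequality gives $\av{\omega}{R^-(\gamma)}\le
[\omega]_{A^+_{r,q}(\gamma)}\av{\omega}{R^+(\gamma)}$ for $R=R(z,L)$, and
both averages, as functions of $z$, tend to $\omega$ in
$L^1_{\rm loc}$ as $L\to0$.

\section{Weighted Boundedness of Parabolic Maximal Operators with Time Lag}
\label{sec2}

We prove a dyadic estimate in Subsection \ref{sec21} and reduce Theorem
\ref{maximal} to it in Subsection \ref{sec22}. In both subsections,
$s\in(1,\infty)$, the functions $w$ and $\sigma:=w^{1-s'}$ are weights,
and
\[
[A,B]:=\av{w}{A}\,\av{\sigma}{B}^{s-1}.
\]

\subsection{A Dyadic Estimate for Pairs of Boxes}\label{sec21}

By a \emph{grid} we mean a sequence $\{\D_k\}_{k\in\Z}$ in which each
$\D_k$ is a partition of $\R^{n+1}$ into congruent boxes and $\D_{k+1}$
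refines $\D_k$. For a weight $\mu$, let
\[
M_\mu h:=\sup_{k\in\Z}\,\sup_{B\in\D_k}
\frac{\mathbf 1_B}{\mu(B)}\int_B|h|\mu .
\]
Doob's maximal inequality (see, for example,
\cite[Theorem 3.2.2]{hnvw}) states that, for every weight $\mu$ and every
$s\in(1,\infty)$,
\begin{equation}\label{doob}
\|M_\mu h\|_{L^s(\mu)}\le s'\|h\|_{L^s(\mu)}.
\end{equation}
This is the only result that we quote.

\begin{lemma}\label{dyadic}
Let $m\in\mathbb N$ and $K,N\in[1,\infty)$. Let $\{\D_k\}_{k\in\Z}$ be a
grid such that, for every $k$, each box of $\D_{k-m}$ contains at most
$N$ boxes of $\D_k$. Let $\mathcal P_k$ be the set of all pairs
$(A,B)\in\D_k\times\D_k$ such that $A$ and $B$ lie in the same box of
$\D_{k-m}$ and $[A,B]\le K$. Then, for any nonnegative $h\in L^s(w)$, the
function
\[
\mathcal Mh:=\sup_{k\in\Z}\,\sup_{(A,B)\in\mathcal P_k}
\av{h}{B}\mathbf 1_A
\]
satisfies
\[
\int(\mathcal Mh)^sw\le(s')^s\left[(sK)^{s'}+mNK\right]\int h^sw.
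\]
\end{lemma}

\begin{proof}
Let $F:=M_\sigma(h/\sigma)$ and $G:=M_w(F^{s-1}/w)$. Since
$\sigma^{1-s}=w$ and $w^{1-s'}=\sigma$, \eqref{doob} gives
\begin{equation}\label{FG}
\int F^s\sigma\le(s')^s\int h^sw\quad\text{and}\quad
\int G^{s'}w\le s^{s'}\int F^s\sigma.
\end{equation}
For $k\in\Z$, define the running maximum and its increment by
\[
F_k:=\sup_{j\le k}\,\sup_{B\in\D_j}
\frac{\av{h}{B}}{\av{\sigma}{B}}\mathbf 1_B
\quad\text{and}\quad \Delta_k:=F_k^s-F_{k-m}^s.
\]
Then $F_k\le F_{k+1}\le F$, and both $F_k$ and $\Delta_k$ are finite
nonnegative constants on each box of $\D_k$. Telescoping in each residue
class modulo $m$, we obtain
\begin{equation}\label{telescope}
\sum_{k\in\Z}\Delta_k\le mF^s.
\end{equation}

Let $(A,B)\in\mathcal P_k$. The function $F_{k-m}$ takes a single value
$\alpha$ on $A\cup B$. Since $\av{h}{B}\le\av{\sigma}{B}F_k$ on $B$, we
have
\begin{equation}\label{split}
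\av{h}{B}^s\le\big(\alpha\av{\sigma}{B}\big)^s
+\av{\sigma}{B}^s\av{\Delta_k}{B}.
\end{equation}
We apply $[A,B]\le K$ once to each term. For the first term, note that
$\alpha\le F$ on $A$, and hence
\[
\big(\alpha\av{\sigma}{B}\big)^{s-1}\le\frac{K\alpha^{s-1}}{\av{w}{A}}
\le\frac K{w(A)}\int_AF^{s-1}\le KG\quad\text{on }A.
\]
For the second term, $|A|=|B|$ gives
\[
w(A)\av{\sigma}{B}^s\av{\Delta_k}{B}
\le K\sigma(B)\av{\Delta_k}{B}=K\int_B\Delta_k\sigma.
\]
Multiply \eqref{split} by $\mathbf 1_A$, take the supremum over all
pairs, and bound the supremum of the second terms by their sum. Each
$B\in\D_k$ is the second entry of at most $N$ pairs of $\mathcal P_k$, so
\[
\int(\mathcal Mh)^sw\le K^{s'}\int G^{s'}w
+NK\sum_{k\in\Z}\int\Delta_k\sigma.
\]
The lemma now follows from \eqref{telescope} and \eqref{FG}.
\end{proof}

\subsection{Reduction to the Dyadic Estimate}\label{sec22}

A dyadic box that meets $R^\pm(\gamma)$ may protrude from it. The next
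lemma provides the room needed for such boxes.

\begin{lemma}\label{midpoint}
Let $\gamma\in(0,1)$. There exists $\varepsilon>0$, depending only on $p$
and $\gamma$, such that, for any $w\in A_s^+(\gamma)$, $R=R(z,L)$,
$a\in R^-(\gamma)$, and $b\in R^+(\gamma)$,
\[
[R(a,\varepsilon L),R(b,\varepsilon L)]\lesssim[w]_{A_s^+(\gamma)}^2.
\]
\end{lemma}

\begin{proof}
Since $p>1$, we can fix $\lambda$ with
$\gamma<\lambda<\min\{1,2^{p-1}\gamma\}$. Then
$\kappa:=(\frac\gamma{2\lambda})^{1/p}>\frac12$. Choose $\varepsilon>0$
with
\[
\tfrac12+\varepsilon<\kappa\quad\text{and}\quad
(\varepsilon/\kappa)^p<\min\{\lambda-\gamma,1-\lambda\}.
\]
Let $c:=\frac{a+b}2$, and let $U_\xi:=R(\xi,\varepsilon L)$ for
$\xi\in\{a,b,c\}$. The time component of $b-a$ lies in
$(2\gamma L^p,2L^p)$, so we can write
\[
\frac{b-a}4=(y,\lambda\ell^p),\quad\text{where}\quad
\|y\|_\infty<\frac L2\quad\text{and}\quad
\kappa L<\ell<(2\lambda)^{-1/p}L.
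\]
The points $a$ and $c$ are displaced from the center of
$S:=R(\frac{a+c}2,\ell)$ by $-(y,\lambda\ell^p)$ and $(y,\lambda\ell^p)$,
respectively. By the choice of $\varepsilon$,
\[
\|y\|_\infty+\varepsilon L<\ell\quad\text{and}\quad
\gamma\ell^p<\lambda\ell^p\pm(\varepsilon L)^p<\ell^p.
\]
Thus $U_a\subset S^-(\gamma)$ and $U_c\subset S^+(\gamma)$. These four
sets have measure $\sim L^{n+p}$, and hence
$[U_a,U_c]\lesssim[w]_{A_s^+(\gamma)}$. Translating $S$ by $c-a=b-c$ gives
$[U_c,U_b]\lesssim[w]_{A_s^+(\gamma)}$ in the same way. Finally,
$[U_c,U_c]\ge1$ by H\"older's inequality, so
\[
[U_a,U_b]\le[U_a,U_b]\,[U_c,U_c]=[U_a,U_c]\,[U_c,U_b]
\lesssim[w]_{A_s^+(\gamma)}^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{maximal}]
We first recall the one-third trick. For $\tau\in\{0,\frac13\}$ and
$j\in\Z$, the points of $2^{-j}(\Z+(-1)^j\tau)$ cut $\R$ into intervals of
the form $[x,x+2^{-j})$. Since $3\tau\in\Z$, the partition at level $j+1$
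refines that at level $j$. At level $j$, cut points belonging to
different values of $\tau$ are at least $2^{-j}/3$ apart. Hence any
interval of length less than $2^{-j}/3$ lies in a single interval of one
of the two partitions.

For $\theta\in\{0,\frac13\}^{n+1}$, let $\D_k^\theta$ be the product of
these partitions, with $\tau=\theta_i$ in the $i$th variable, $j=k$ in
the space variables, and $j=\lceil kp\rceil$ in time. Then
$\{\D_k^\theta\}_{k\in\Z}$ is a grid. The boxes of $\D_k^\theta$ have
space edges $2^{-k}$ and time edge in $(2^{-kp-1},2^{-kp}]$. With
$\varepsilon$ as in Lemma \ref{midpoint}, fix $m\in\mathbb N$ such that
$2^m\varepsilon\ge24$. Each of these grids satisfies the assumption of
Lemma \ref{dyadic} with $N:=2^{m(n+p)+1}$.

We may assume that $0\le h\in L^s(w)$. Let $R=R(z,L)$ and
$a\in R^-(\gamma)$, and choose $k\in\Z$ with
$\varepsilon L/2<2^{-k}\le\varepsilon L$. Then $2^{m-k}>12L$, so each
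edge of a box of $\D_{k-m}^\theta$ is more than three times as long as
the corresponding edge of $R$. Therefore $R\subset P$ for some $\theta$
and some $P\in\D^\theta_{k-m}$.

Let $A\in\D_k^\theta$ contain $a$. Among the boxes of $\D_k^\theta$ that
meet $R^+(\gamma)$, all of which lie in $P$, let $B$ have the largest
average of $h$, and pick $b\in B\cap R^+(\gamma)$. Then
\[
A\subset P\cap R(a,\varepsilon L),\quad
B\subset P\cap R(b,\varepsilon L),\quad\text{and}\quad
|A|=|B|\sim|P|\sim L^{n+p}.
\]
By Lemma \ref{midpoint}, $[A,B]\le K:=C_1[w]_{A_s^+(\gamma)}^2$, where
$C_1\ge1$ depends only on $n$, $p$, $\gamma$, and $s$. Note that $K\ge1$
by \eqref{one}. If $\mathcal M^\theta$ denotes the operator of Lemma
\ref{dyadic} for this $K$ and the grid $\{\D_k^\theta\}_{k\in\Z}$, then
\[
\av{h}{R^+(\gamma)}\le\frac{|P|}{|R^+(\gamma)|}\av{h}{B}
\lesssim\mathcal M^\theta h(a).
\]
Consequently, $M^{\gamma+}h\lesssim\max_\theta\mathcal M^\theta h$, and
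Lemma \ref{dyadic} gives the first inequality of the theorem.

The weight $(x,t)\mapsto\sigma(x,-t)$ belongs to $A_{s'}^+(\gamma)$ with
constant $[w]_{A_s^+(\gamma)}^{s'-1}$. Applying the first inequality to
this weight, reversing time, and using $s(s'-1)=s'$, we obtain the second.
\end{proof}

\section{Parabolic Extrapolation}\label{sec3}

The weight $\omega_0$ to which we apply \eqref{hyp} will be $\omega$ times
a power of one integrable function. The following lemma supplies this
function.

\begin{lemma}\label{iteration}
Let $\gamma\in(0,1)$, $s\in(1,\infty)$, $w\in A_s^+(\gamma)$, and
$\sigma:=w^{1-s'}$. There exists $\Lambda\ge1$, depending only on $n$,
$p$, $\gamma$, $s$, and $[w]_{A_s^+(\gamma)}$, with the following
property. For any positive $\varphi_0\in L^1$, there exists
$\varphi\ge\varphi_0$ such that $\int\varphi\le2\int\varphi_0$ and such
that $u:=(\varphi/w)^{1/s}$ and $v:=(\varphi/\sigma)^{1/s'}$ are weights
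with
\begin{equation}\label{A1}
M^{\gamma+}u\le\Lambda u\quad\text{and}\quad M^{\gamma-}v\le\Lambda v.
\end{equation}
\end{lemma}

\begin{proof}
For nonnegative $\psi\in L^1$, let
\[
T\psi:=w\left[M^{\gamma+}\big((\psi/w)^{1/s}\big)\right]^s
+\sigma\left[M^{\gamma-}\big((\psi/\sigma)^{1/s'}\big)\right]^{s'}.
\]
Theorem \ref{maximal} provides $\Lambda\ge1$ such that
$\int T\psi\le\frac\Lambda2\int\psi$. For $j\ge0$, define
\[
\varphi_{j+1}:=\varphi_0+\Lambda^{-1}T\varphi_j.
\]
Since $T$ preserves order, induction shows that
$\varphi_j\le\varphi_{j+1}$ and $\int\varphi_j\le2\int\varphi_0$. Let
$\varphi:=\lim_j\varphi_j$. By monotone convergence,
$\int\varphi\le2\int\varphi_0$ and
$T\varphi=\lim_jT\varphi_j\le\Lambda\varphi$. As
$\varphi=wu^s=\sigma v^{s'}$ and $\Lambda\ge1$, this implies \eqref{A1}.
Finally, $u=\varphi^{1/s}\sigma^{1/s'}$ and $v=\varphi^{1/s'}w^{1/s}$ are
positive, and they are locally integrable by H\"older's inequality.
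\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We assume, as is customary, that $\Phi$ is nondecreasing. Remark
\ref{monotone} removes this assumption. Let
\[
\delta:=\frac1q+\frac1{r'}=\frac1{q_0}+\frac1{r_0'}\in(0,1],\quad
s:=\delta q>1,\quad\text{and}\quad w:=\omega^q.
\]
Then $\sigma:=w^{1-s'}=\omega^{-r'}$ and
$[w]_{A_s^+(\gamma)}=[\omega]^q_{A^+_{r,q}(\gamma)}$.

Let $(f,g)\in\mathcal F$. We may assume that
$a:=\|f\|_{L^q(\omega^q)}\in(0,\infty)$ and $g\in L^r(\omega^r)$. Fix a
number $b>\|g\|_{L^r(\omega^r)}$ and a positive function $\eta$ with
$\int\eta=1$. Apply Lemma \ref{iteration} to
\[
\varphi_0:=(|f|\omega/a)^q+(|g|\omega/b)^r+\eta.
\]
We obtain $\varphi$, $u$, and $v$ satisfying \eqref{A1} and
\begin{equation}\label{majorant}
\int\varphi\le6,\qquad|f|\omega\le a\varphi^{1/q},\qquad
|g|\omega\le b\varphi^{1/r}.
\end{equation}
Let $\omega_0:=v^{1/q_0}u^{-1/r_0'}$. Since $uv=\varphi$ and
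$u^{-\delta}=\omega\varphi^{-1/q}$, we have
\begin{equation}\label{omega0}
\omega_0=(uv)^{1/q_0}u^{-\delta}
=\omega\varphi^{\frac1{q_0}-\frac1q}
=\omega\varphi^{\frac1{r_0}-\frac1r}.
\end{equation}

Let $R$ be a parabolic rectangle. By \eqref{A1}, we have
$u^{-1}\le\Lambda/\av{u}{R^+(\gamma)}$ on $R^-(\gamma)$ and
$v^{-1}\le\Lambda/\av{v}{R^-(\gamma)}$ on $R^+(\gamma)$. Therefore
\begin{align*}
\av{\omega_0^{q_0}}{R^-(\gamma)}^{1/q_0}
&\le\av{v}{R^-(\gamma)}^{1/q_0}
\big(\Lambda/\av{u}{R^+(\gamma)}\big)^{1/r_0'},\\
\av{\omega_0^{-r_0'}}{R^+(\gamma)}^{1/r_0'}
&\le\av{u}{R^+(\gamma)}^{1/r_0'}
\big(\Lambda/\av{v}{R^-(\gamma)}\big)^{1/q_0}.
\end{align*}
Under our conventions, both estimates also hold for $r_0=1$. The first
shows that $\omega_0$ is a weight, and their product shows that
$[\omega_0]_{A^+_{r_0,q_0}(\gamma)}\le\Lambda^\delta\le\Lambda$.

By \eqref{majorant} and \eqref{omega0}, $|f|\omega_0\le a\varphi^{1/q_0}$
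and $|g|\omega_0\le b\varphi^{1/r_0}$. Thus
$f\in L^{q_0}(\omega_0^{q_0})$, and \eqref{hyp} gives
\begin{equation}\label{apply}
\|f\|_{L^{q_0}(\omega_0^{q_0})}
\le\Phi(\Lambda)\|g\|_{L^{r_0}(\omega_0^{r_0})}\le6\Phi(\Lambda)b.
\end{equation}
On the other hand, the function
\[
\rho:=\frac{|f|\omega}{a\varphi^{1/q}}
=\frac{|f|\omega_0}{a\varphi^{1/q_0}}
\]
takes values in $[0,1]$. Hence, by H\"older's inequality,
\[
1=\int\rho^q\varphi\le\int\rho\varphi
\le6\left(\int\rho^{q_0}\varphi\right)^{1/q_0}
=\frac6a\,\|f\|_{L^{q_0}(\omega_0^{q_0})}.
\]
Together with \eqref{apply}, this yields $a\le36\Phi(\Lambda)b$. Letting
$b$ decrease to $\|g\|_{L^r(\omega^r)}$ proves \eqref{conclusion} with
$C=36\Phi(\Lambda)$.
\end{proof}

\begin{remark}\label{monotone}
The monotonicity of $\Phi$ was used only in \eqref{apply}. For an
arbitrary $\Phi$, that estimate holds with $2\Lambda\Phi(\Lambda)$ in
place of $\Phi(\Lambda)$, as we now show.

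By \eqref{one}, there exists $R$ for which the product defining
$[\omega_0]_{A^+_{r_0,q_0}(\gamma)}$ is at least $\frac12$. For
$\tau\ge1$, let $W_\tau$ equal $\tau\omega_0$ on $R^-(\gamma)$ and
$\omega_0$ elsewhere. If $\tau_1\le\tau_2$, then
$W_{\tau_1}\le W_{\tau_2}\le\frac{\tau_2}{\tau_1}W_{\tau_1}$, so
$[W_\tau]_{A^+_{r_0,q_0}(\gamma)}$ is finite and continuous in $\tau$. It
is at most $\Lambda$ at $\tau=1$ and at least $\Lambda$ at
$\tau=2\Lambda$, and hence equals $\Lambda$ for some
$\tau\in[1,2\Lambda]$. Apply \eqref{hyp} to this $W_\tau$ and use
$\omega_0\le W_\tau\le2\Lambda\omega_0$. This proves the claim, and
Theorem \ref{main} follows for every $\Phi$, with
$C=72\Lambda\Phi(\Lambda)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{b11} L. Berkovits, Parabolic Muckenhoupt weights in the
Euclidean space, J. Math. Anal. Appl. 379 (2011), 524--537.

\bibitem{ckyyz} M. Cao, W. Kong, D. Yang, W. Yuan and C. Zhu, Parabolic
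extrapolation and its applications to characterizing parabolic BMO spaces
via parabolic fractional commutators, arXiv:2503.19393.

\bibitem{ckyyz2} M. Cao, W. Kong, D. Yang, W. Yuan and C. Zhu, Parabolic
extrapolation of compactness with applications to characterizations of
the parabolic CMO space via parabolic fractional commutators,
arXiv:2611.05933.

\bibitem{cjr83} R. Coifman, P. W. Jones and J. L. Rubio de Francia,
Constructive decomposition of BMO functions and factorization of $A_p$
weights, Proc. Amer. Math. Soc. 87 (1983), 675--676.

\bibitem{cmp11} D. Cruz-Uribe, J. M. Martell and C. P\'erez, Weights,
Extrapolation and the Theory of Rubio de Francia, Birkh\"auser, Basel,
2011.

\bibitem{cm24} D. Cruz-Uribe and K. Myyryl\"ainen, Two-weight norm
inequalities for parabolic fractional maximal functions,
arXiv:2410.01012.

\bibitem{d11} J. Duoandikoetxea, Extrapolation of weights revisited: new
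proofs and sharp bounds, J. Funct. Anal. 260 (2011), 1886--1901.

\bibitem{hms88} E. Harboure, R. A. Mac\'ias and C. Segovia, Extrapolation
results for classes of weights, Amer. J. Math. 110 (1988), 383--397.

\bibitem{hnvw} T. Hyt\"onen, J. van Neerven, M. Veraar and L. Weis,
Analysis in Banach Spaces, Vol. I, Springer, Cham, 2016.

\bibitem{hp13} T. Hyt\"onen and C. P\'erez, Sharp weighted bounds
involving $A_\infty$, Anal. PDE 6 (2013), 777--818.

\bibitem{km24} J. Kinnunen and K. Myyryl\"ainen, Characterizations of
parabolic Muckenhoupt classes, Adv. Math. (2024), arXiv:2306.07600.

\bibitem{ks16} J. Kinnunen and O. Saari, Parabolic weighted norm
inequalities and partial differential equations, Anal. PDE 9 (2016),
1711--1736.

\bibitem{kyyz} W. Kong, D. Yang, W. Yuan and C. Zhu, Parabolic
Muckenhoupt weights characterized by parabolic fractional maximal and
integral operators with time lag, arXiv:2410.04483.

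\bibitem{l08} A. K. Lerner, An elementary approach to several results on
the Hardy--Littlewood maximal operator, Proc. Amer. Math. Soc. 136
(2008), 2829--2833.

\bibitem{lo10} A. K. Lerner and S. Ombrosi, A boundedness criterion for
general maximal operators, Publ. Mat. 54 (2010), 53--71.

\bibitem{mrr25} F. J. Mart\'in-Reyes, I. P. Rivera-R\'ios and
P. Rodr\'iguez-Padilla, A Christ--Fefferman type approach to the one
sided maximal operator, arXiv:2511.02741.

\bibitem{m72} B. Muckenhoupt, Weighted norm inequalities for the Hardy
maximal function, Trans. Amer. Math. Soc. 165 (1972), 207--226.

\bibitem{r84} J. L. Rubio de Francia, Factorization theory and $A_p$
weights, Amer. J. Math. 106 (1984), 533--547.

\bibitem{s86} E. Sawyer, Weighted inequalities for the one-sided
Hardy--Littlewood maximal functions, Trans. Amer. Math. Soc. 297 (1986),
53--61.

\end{thebibliography}

\end{document}
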